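\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{mainconj}{Vanishing Conjecture}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\DMV}{DMV}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\asc}{asc}

\title[The gamma-vector beyond the quadratic term]{The gamma-vector of symmetric edge polytopes beyond the quadratic term}
\author{Claude}
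\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $\gamma_3$ is nonnegative for the symmetric edge polytope of every graph, and we determine when it vanishes. For every $k\geq4$, we prove that $\gamma_k$ is nonnegative for all but finitely many connected graphs of minimum degree at least $\max(3,k-2)$, again with a description of equality. This settles a conjecture of D'Al\`i, Juhnke-Kubitzke, K\"ohne and Venturello on $k$-connected graphs with $\gamma_k=0$ completely for $k=3$, and up to finitely many graphs for each larger $k$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{symmetric edge polytope} of a finite simple graph $G=(V,E)$ is
\[
\Pc_G=\conv(\pm(e_i-e_j)~:~ij\in E).
\]
Gluing the components of $G$ at a vertex gives an equivalent polytope, so we assume that $G$ is connected, with $n$ vertices. Then $\Pc_G$ is reflexive of dimension $n-1$, and its $h^*$-polynomial has a unique expansion
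\[
h^*(\Pc_G,t)=\sum_{k\geq0}\gamma_k(G)\,t^k(1+t)^{n-1-2k}
\]
with integer coefficients.

Ohsugi and Tsuchiya conjectured that every $\gamma_k(G)$ is nonnegative, and proved it when some vertex is adjacent to all others \cite{OT}. D'Al\`i, Juhnke-Kubitzke, K\"ohne and Venturello \cite{DJKV} showed that $\gamma_1(G)$ is twice the cyclomatic number, proved $\gamma_2(G)\geq0$, and classified the graphs with $\gamma_2(G)=0$. Other approaches to these two coefficients appear in \cite{KT,CRV}. The conjecture was disproved for regular matroids in \cite{DHO}, and recently for graphs by Ferroni \cite{Fer}, who found a graph with $\gamma_{16}<0$. It remains to decide which coefficients are nonnegative, and for which graphs. To our knowledge, no coefficient after $\gamma_2$ was known to be nonnegative for all graphs.

An extension of the equality case to all $k$ was proposed in \cite{DJKV}. Let $G_{n,k}$ be the graph $K_{k,n-k}$ with its side of size $k$ made into a clique.

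\begin{mainconj}[{\cite[Conjecture 3.13]{DJKV}}]
A $k$-connected graph $G$ on $n$ vertices has $\gamma_k(G)=0$ exactly when $n\leq 2k$ or $K_{k,n-k}\subseteq G\subseteq G_{n,k}$.
\end{mainconj}

Our first result concerns all graphs. A graph is \emph{factor-critical} if deleting any one vertex leaves a graph with a perfect matching. Let $\rho(G)$ be the largest $k$ such that $G$ can be contracted to a factor-critical graph on $2k+1$ vertices.

\begin{thmx}[Theorems \ref{thm:mono}, \ref{thm:equality} and \ref{thm:three}]\label{thm:A}
Let $G$ be a connected graph. Then $\gamma_3(G)\geq0$, with equality if and only if $\rho(G)\leq 2$. In particular, the Vanishing Conjecture holds for $k=3$.
\end{thmx}

The proof of $\gamma_2\geq 0$ in \cite{DJKV} deletes edges. We move edges instead, by the transformation of Kelmans \cite{Kel}, which Csikv\'ari \cite{Csi} used for other graph polynomials. We show that it never increases $\gamma_3$, and this reduces the inequality to the theorem of Ohsugi and Tsuchiya.

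Our second result concerns all $k$. Call a connected graph \emph{$k$-reduced} if its minimum degree $\delta(G)$ is at least two and it has no path consisting of $2k+2$ vertices of degree two. Every connected graph with $\delta(G)\geq3$ is $k$-reduced, and every connected graph with a cycle has the same $\gamma_0,\dots,\gamma_k$ as some $k$-reduced contraction of it.

\begin{thmx}[Section \ref{sec:large}]\label{thm:B}
For every $k\geq3$ there is a number $n_0(k)$ such that the following hold for all $k$-reduced graphs $G$ on $n$ vertices.
\begin{itemize}
\item[(i)] If $G$ has a matching with $n_0(k)$ edges, then $\gamma_k(G)>0$.
\item[(ii)] If $n\geq n_0(k)$ and $\delta(G)\geq k-2$, then $\gamma_k(G)\geq0$, with equality if and only if $\rho(G)<k$.
\item[(iii)] If $n\geq n_0(k)$ and $\delta(G)\geq k$, then $\gamma_k(G)=0$ if and only if $K_{k,n-k}\subseteq G\subseteq G_{n,k}$.
\end{itemize}
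\end{thmx}

Part (iii) proves the Vanishing Conjecture for $n\geq n_0(k)$, with connectivity weakened to minimum degree. We do not settle it for $k\geq4$ and $2k<n<n_0(k)$, and we do not compute $n_0(k)$.

Section \ref{sec:prel} collects the tools. Section \ref{sec:gamma3} proves the inequality of Theorem \ref{thm:A} and its equality case, and Section \ref{sec:conj} deduces the conjecture for $k=3$. Theorem \ref{thm:B} is proved in Section \ref{sec:large}.

\section{Preliminaries}\label{sec:prel}

\subsection{Graphs}
We write $N(v)$ and $N[v]$ for open and closed neighborhoods, and $e(G)$ for the number of edges. A vertex $v$ \emph{dominates} $w$ if $N[w]\subseteq N[v]$. The graph $G/X$ arises by identifying the vertices of $X$ and discarding loops and repeated edges. A \emph{contraction} does this to every class of a partition of $V$ into connected sets. A set $X$ is \emph{nice} if $G-X$ has a perfect matching.

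The number $n-1-2\rho(G)$ was studied by Frank \cite{Fra}. For a $2$-edge-connected graph it is the least number of even ears in an ear decomposition. We need only the following facts, of which the first two are classical \cite{LP}.

\begin{lemma}\label{lem:fc}
Let $R$ and $G$ be connected graphs.
\begin{itemize}
\item[(i)] If $R$ is factor-critical and $X$ is nice, then $R/X$ is factor-critical.
\item[(ii)] If $R[X]$ and $R/X$ are factor-critical, then so is $R$.
\item[(iii)] We have $\rho(G)\geq k$ if and only if $G$ has a factor-critical contraction on exactly $2k+1$ vertices. This holds if $G$ contains a factor-critical graph on $2k+1$ vertices or a cycle of length at least $2k+1$.
\item[(iv)] For any vertices $a,b$ we have $\rho(G)\leq\rho(G/\{a,b\})+1$. For any cycle $O$ we have $\rho(G)\geq\rho(G/O)+\lfloor(|O|-1)/2\rfloor$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $v\notin X$. In the union of perfect matchings of $R-X$ and $R-v$, the alternating path from $v$ ends in $X$. Switch the first matching along it. For (ii), a matching of $R/X$ uses at most one vertex of $X$, and the rest of $X$ can be matched inside $X$.

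Let $a\neq b$ be vertices of a factor-critical graph $R$, and let $b'$ be the partner of $b$ in a perfect matching of $R-a$. By (i), $R/\{a,b,b'\}$ is factor-critical. It is a contraction of $R/\{a,b\}$, and of $R$ if $ab$ is an edge. This gives the first assertions of (iii) and (iv). For the rest of (iii), shorten the cycle if necessary and contract all other vertices onto the subgraph. For the rest of (iv), contract an edge of $O$ if $|O|$ is even, contract a forest of $G/O$ that realizes $\rho(G/O)$, and apply (ii).
\end{proof}

\subsection{Lattice polytopes}
Let $|K|$ be the number of lattice points in a polytope $K$. The \emph{discrete mixed volume} of lattice polytopes $K_1,\dots,K_j$ is
\[
\DMV(K_1,\dots,K_j)=\sum_{J\subseteq[j]}(-1)^{j-|J|}\Bigl|\sum_{i\in J}K_i\Bigr|.
\]
It is nonnegative by a theorem of Bihan \cite{Bih}, and monotone under inclusion by a theorem of Jochemko and Sanyal \cite[Corollary 1.2]{JS}. By results of Bernstein and McMullen, $|\sum_i p_iK_i|$ is a polynomial in the nonnegative integers $p_i$. Its coefficient of $\prod_i\binom{p_i}{\mu_i}$ is the discrete mixed volume in which $K_i$ is taken $\mu_i$ times \cite[Theorems 2.1 and 2.2]{JS}.

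For $I\subseteq V$ put $\Delta_I=\conv(e_v:v\in I)$. By integrality of network flows, a lattice point in a Minkowski sum of copies of $\Pc_G$ and simplices $\pm\Delta_I$ is a sum of lattice points of the summands. In particular, if the directions of $\Delta_{I_1},\dots,\Delta_{I_j}$ are linearly independent, then $\DMV(\pm\Delta_{I_1},\dots,\pm\Delta_{I_j})=\prod_i(|I_i|-1)$.

\subsection{Basic properties of symmetric edge polytopes}
Put $u=t/(1+t)^2$ and $s=(1-t)/(1+t)=1-2u-\cdots$, and let $\gamma(G)=\sum_k\gamma_k(G)u^k$. A graph without edges has $\Pc_G=\{0\}$. For $\xi\in\Z^V$ with coordinate sum zero, let $\|\xi\|$ be the least $i$ with $\xi\in i\Pc_G$. Then
\begin{equation}\label{eq:growth}
\gamma(G)=s^{n-1}Z(G),\qquad\text{where}\quad Z(G)=\sum_\xi t^{\|\xi\|}=(1-t)\sum_{i\geq0}|i\Pc_G|\,t^i.
\end{equation}

Suppose that a vertex $b$ is adjacent to all others. The formula of Ohsugi and Tsuchiya \cite[Theorem 5.3]{OT}, in the form given in \cite[Sections 3 and 4]{OT2}, says that $4^{-k}\gamma_k(G)$ is the average, over all cuts of $G-b$, of the number of $2k$-sets that have a perfect matching within the cut. We record what we need from it.

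\begin{lemma}\label{lem:cone}
If $b$ is adjacent to all other vertices, then $\gamma_k(G)\geq0$. The inequality is strict if $G-b$ has a matching with $k$ edges.
\end{lemma}

We will work with perturbations of the polar of $\Pc_G$. Each edge $ij$ gives two \emph{arcs} $(i,j)$ and $(j,i)$. Real \emph{lengths} $\ell$ on the arcs define the \emph{Lipschitz polytope}
\[
Q(\ell)=\{f\in\R^V/\R\mathbf 1~:~f(i)-f(j)\leq\ell(i,j)\text{ for all arcs }(i,j)\}.
\]
An arc is \emph{tight} at $f$ if equality holds. We call $\ell$ \emph{generic} if the tight arcs at every point of $Q(\ell)$ form a forest, where two opposite arcs count as a cycle. Then $Q(\ell)$ is empty or simple of dimension $n-1$, and its faces are Lipschitz polytopes of contractions of $G$ with generic lengths. For a simple polytope $Q$, define $\gamma(Q)$ from its $h$-polynomial by $h(Q)=(1+t)^{\dim Q}\gamma(Q)$. Both are zero if $Q$ is empty.

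\begin{lemma}\label{lem:inv}
Suppose that $Q(\ell)\neq\emptyset$ and that every cycle of arcs tight at a point of $Q(\ell)$ has equally many arcs in each direction. Then $h(Q(\ell'))$ is the same for all generic $\ell'$ sufficiently close to $\ell$. For $\ell\equiv1$ it equals $h^*(\Pc_G)$.
\end{lemma}

\begin{proof}
For each $f\in Q(\ell)$ the hypothesis gives a function $g$ with $g(i)-g(j)=1$ on all arcs tight at $f$. Moving $f$ in the direction $-g$ shows that $Q(\ell)$ has interior points, so $Q(\ell')\neq\emptyset$. The normal fan of $Q(\ell')$ is unimodular. Hence each $\xi$ is uniquely a sum of vectors $e_i-e_j$ whose arcs are tight at a common point of $Q(\ell')$. If $\psi(\xi)$ is the number of summands, then $\sum_\xi t^{\psi(\xi)}=h(Q(\ell'))/(1-t)^{n-1}$.

For $\ell'$ close to $\ell$, these arcs are also tight at a common point of $Q(\ell)$, and therefore at every maximizer $f$ of $\langle\xi,\cdot\rangle$ on $Q(\ell)$. Fixing such an $f$ gives $\psi(\xi)=\langle\xi,g\rangle$, which does not depend on $\ell'$. For $\ell\equiv1$ we may take $g=f$, and then $\psi(\xi)=\|\xi\|$ by polarity.
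\end{proof}

A \emph{signed path} $\pi$ from $a$ to $b$ is a path with one arc chosen on each of its $|\pi|$ edges. Let $F_\pi$ be the possibly empty face of $Q(\ell)$ on which these arcs are tight. Let $\asc(\pi)$ be the number of chosen arcs $(i,j)$ in which $i$ comes after $j$.

\begin{lemma}\label{lem:morse}
For generic $\ell$ and vertices $a\neq b$, we have $h(Q(\ell))=\sum_\pi t^{\asc(\pi)}h(F_\pi)$, summed over the signed paths from $a$ to $b$.
\end{lemma}

\begin{proof}
The $h$-polynomial of a simple polytope counts its vertices by the number of incident edges along which a generic linear function decreases \cite[Chapter 8]{Zie}. Use a small perturbation of $f(b)-f(a)$. The tight arcs at a vertex form a spanning tree, which contains exactly one $\pi$. Relaxing an arc of $\pi$ decreases the function in $\asc(\pi)$ cases. Relaxing the other arcs gives the edges of $F_\pi$ at that vertex.
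\end{proof}

The next lemma is the easy direction of our equality statements.

\begin{lemma}\label{lem:degree}
If $\rho(G)<k$, then $\gamma_k(G)=0$.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $\deg\gamma(Q(\ell))\leq\rho(G)$ for all generic $\ell$. Choose an edge $ab$ and average the formulas of Lemma \ref{lem:morse} for $(a,b)$ and $(b,a)$. The factor $(t^{\asc(\pi)}+t^{|\pi|-\asc(\pi)})/2$ is $(1+t)^{|\pi|}$ times a polynomial in $u$ of degree at most $\lfloor|\pi|/2\rfloor$. By Lemma \ref{lem:fc}(iv), or trivially if $|\pi|=1$, we have $\lfloor|\pi|/2\rfloor+\rho(G/V(\pi))\leq\rho(G)$.
\end{proof}

\section{\texorpdfstring{Nonnegativity of $\gamma_3$}{Nonnegativity of gamma 3}}\label{sec:gamma3}

Fix an edge $ab$ of $G$ and put
\[
A=N(a)\setminus N[b],\qquad B=N(b)\setminus N[a],\qquad C=N(a)\cap N(b).
\]
The \emph{Kelmans transform} $G^{ab}$ is obtained by replacing $av$ with $bv$ for every $v\in A$. It is connected, and $G^{ab}/ab=G/ab$.

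\begin{theorem}\label{thm:mono}
For every edge $ab$ and every $k\leq3$ we have $\gamma_k(G)\geq\gamma_k(G^{ab})\geq0$.
\end{theorem}

We first write $\gamma(G)-\gamma(G^{ab})$ as a sum over even paths from $a$ to $b$. In degree three only paths of length four can give negative terms, and we then show that each such path has a nonnegative total.

Let $\eps>0$ be small. Assign to the vertices $v\in A\cup B\cup C$ distinct positive integer powers $\eps_v$ of $\eps$, with the largest numbers $\eps_v$ going to $C$. Define symmetric lengths $\ell_0$ on the edges other than $ab$: the edges $av$ and $bv$ get length $1-\eps_v$, and all others get length $1$. A \emph{refinement} is a symmetric $\ell$, sufficiently close to $\ell_0$, such that no signed sum of lengths along a cycle is zero.

For a closed interval $J\subseteq J_0=[-1+\sqrt\eps,1-\sqrt\eps]$, let $Q(\ell,J)$ be the Lipschitz polytope in which the two arcs on $ab$ impose $f(b)-f(a)\in J$. Making a signed path $\pi$ with $|\pi|\geq2$ tight determines $f(b)-f(a)$, which we call the \emph{value} of $\pi$. The value lies in $J_0$ exactly when $\asc(\pi)=|\pi|/2$. We call such paths \emph{balanced}, and we take $F_\pi$ in $Q(\ell,J_0)$.

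\begin{proposition}\label{prop:kelmans}
For every refinement,
\begin{equation}\label{eq:contract}
\gamma(G)=\gamma(G/ab)+\sum_{\pi\text{ balanced}}u^{|\pi|/2}\gamma(F_\pi).
\end{equation}
For $x\in A$ and $y\in B$, let $T_{xy}$ be the part of this sum given by the paths $a,x,\dots,y,b$. Then $T_{xy}$ does not depend on the refinement, and
\begin{equation}\label{eq:kelmans}
\gamma(G)-\gamma(G^{ab})=\sum_{x\in A,\ y\in B}T_{xy}.
\end{equation}
\end{proposition}

For bipartite $G$ the sum in \eqref{eq:contract} is empty, which recovers \cite[Proposition 5.4]{OT}.

\begin{proof}
Let $J=[c,c']$, where $c<c'$ are not values of paths, and let $S_c$ be the slice $f(b)-f(a)=c$. Lemma \ref{lem:morse} gives
\[
h(Q(\ell,J))=h(S_c)+t\,h(S_{c'})+\sum_{\pi\text{ with value in }J}t^{|\pi|/2}h(F_\pi).
\]
Exchanging $a$ and $b$ exchanges the two slices and preserves the sum, so $h(S_c)=h(S_{c'})$. For $c$ near zero, $S_c$ is a Lipschitz polytope of $G/ab$ with generic lengths near $1$. By Lemma \ref{lem:inv},
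\begin{equation}\label{eq:slab}
\gamma(Q(\ell,J))=\gamma(G/ab)+\sum_{\pi\text{ with value in }J}u^{|\pi|/2}\gamma(F_\pi).
\end{equation}
For $J=J_0$ the left side is $\gamma(G)$, by the same lemma. This proves \eqref{eq:contract}.

Under $\ell_0$, a balanced path of length two has value $0$. A longer balanced path $a,x,\dots,y,b$ has value $\pm\eps_x\pm\eps_y$, which is nonzero and determines $\{x,y\}$. Let $J$ be a short interval around one of these numbers. In $Q(\ell_0,J)$ no tight cycle contains $ab$, and all other lengths are near $1$, so Lemma \ref{lem:inv} applies. Hence \eqref{eq:slab} does not depend on the refinement. The same is therefore true of each $T_{xy}$, and of the total contribution $T_0$ of the paths of length two.

Consider a longer balanced path with $x$ or $y$ in $C$. By symmetry, assume that $\eps_x>\eps_y$, so that $x\in C$, and that $f(x)-f(a)=1-\eps_x$ under $\ell_0$. The value is $-\eps_x\pm\eps_y<0$. Thus $f(x)-f(b)>1-\eps_x$, which violates the constraint on $bx$. So $F_\pi$ is empty, and
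\[
\gamma(G)=\gamma(G/ab)+T_0+\sum_{x\in A,\ y\in B} T_{xy}.
\]

For $G^{ab}$ the last sum is empty, so it remains to see that $T_0$ is the same for both graphs. Choose rationally independent lengths on $G/ab$ close to those induced by $\ell_0$. Lift them to either graph, and increase the lengths of the edges $bv$, $v\in C$, by distinct and much smaller amounts. This gives a refinement. The two faces belonging to the path $a,v,b$ are then small perturbations of the two facets belonging to the corresponding edge in the Lipschitz polytope of $G/ab$. Those facets have generic lengths, so their combinatorial types are preserved.
\end{proof}

We may thus choose a different refinement for each pair $x\in A$, $y\in B$. Fix such a pair. Give the common neighbors $w$ of $x$ and $y$ distinct positive numbers $\theta_w$, much smaller than every $\eps_v$, and put $\theta_w=0$ for all other vertices. Shorten both $xw$ and $yw$ by $\theta_w$. Then make a much smaller generic symmetric perturbation.

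Fix a path $a,x,z,y,b$, with vertex set $S$, and write $\alpha=\eps_x$, $\beta=\eps_y$, $\theta=\theta_z$. Its six balanced signings give faces $\pm F_1,\pm F_2,\pm F_3$. Up to the last perturbation, $(f(a),f(x),f(z),f(y),f(b))$ equals
\begin{align*}
&(\alpha-1,\ 0,\ \theta-1,\ 0,\ \beta-1)&&\text{on }F_1,\\
&(\alpha-1,\ 0,\ 1-\theta,\ 0,\ \beta-1)&&\text{on }F_2,\\
&(\alpha-\theta,\ 1-\theta,\ 0,\ \theta-1,\ \theta-\beta)&&\text{on }F_3.
\end{align*}
The face $F_1$ is nonempty: $ay$ and $bx$ are not edges, and we can put $f=-1/2$ outside $S$. The faces $F_2$ and $F_3$ may be empty.

For $w\notin S$ write $N_S(w)=N(w)\cap S$, and let $L=\{w\notin S:N_S(w)\neq\emptyset\}$. Call $w\in L$ \emph{early} if $a\in N_S(w)$ and $\eps_w>\alpha$, or $b\in N_S(w)$ and $\eps_w>\beta$, or $\theta_w>\theta$.

\begin{proposition}\label{prop:four}
We have $\gamma_1(F_1)+\gamma_1(F_2)+\gamma_1(F_3)\geq0$. The inequality is strict if some edge joins two vertices of $L$ that are not early.
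\end{proposition}

\begin{proof}
A nonempty $F_i$ is a simple polytope in $\R^{V\setminus S}$. It is defined by the arcs of $G-S$ and by bounds $\lo(w)\leq f(w)\leq\hi(w)$ for $w\in L$. We suppress the last perturbation, at the cost of making the necessary conditions \eqref{eq:hi}--\eqref{eq:arc} below non-strict. Then all arcs of $G-S$ have length $1$, and $[\lo(w),\hi(w)]$ is the intersection of the following intervals over $N_S(w)$.
\[
\begin{array}{c|c|c}
&F_1\text{ and }F_2&F_3\\\hline
a&[-2+\alpha+\eps_w,\ \alpha-\eps_w]&[-1+\alpha-\theta+\eps_w,\ 1+\alpha-\theta-\eps_w]\\
b&[-2+\beta+\eps_w,\ \beta-\eps_w]&[-1-\beta+\theta+\eps_w,\ 1-\beta+\theta-\eps_w]\\
x&[-1+\theta_w,\ 1-\theta_w]&[\theta_w-\theta,\ 2-\theta-\theta_w]\\
y&[-1+\theta_w,\ 1-\theta_w]&[-2+\theta+\theta_w,\ \theta-\theta_w]\\
z&F_1\colon[-2+\theta,\theta],\quad F_2\colon[-\theta,2-\theta]&[-1,1]
\end{array}
\]

We count facets by a charging argument. The polytope $F_i$ has a coordinatewise greatest point. If the upper bound at $w$ is redundant, follow tight arcs at this point, starting from $w$, until reaching a vertex $w'$ whose upper bound is tight. If the path has $d\geq1$ arcs, then
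\begin{equation}\label{eq:hi}
\hi(w)\geq\hi(w')+d.
\end{equation}
\emph{Charge} the redundant bound to the first arc of the path, which defines a facet. In the same way, using the least point, charge a redundant lower bound at $w'$ to the last arc of a tight path from some $w\in L$ to $w'$, where
\begin{equation}\label{eq:lo}
\lo(w')\leq\lo(w)-d.
\end{equation}
Finally, if an arc $(v,v')$ is redundant, linear programming duality gives distinct $w,w'\in L$ with
\begin{equation}\label{eq:arc}
\operatorname{dist}_{G-S}(v,w)+\hi(w)-\lo(w')+\operatorname{dist}_{G-S}(w',v')\leq1.
\end{equation}

The \emph{score} of an edge of $G-S$ is the number of its arcs that define facets, minus the number of charges to its arcs. A negative score requires a doubly charged arc, and then both ends lie in $L$. Since $\gamma_1$ is the number of facets minus twice the dimension,
\begin{equation}\label{eq:score}
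\gamma_1(F_i)=(\text{sum of all scores in }F_i)-2\,|V\setminus(S\cup L)|.
\end{equation}

{\sf Case 1: the face $F_1$.} By the table, \eqref{eq:hi} forces $d=1$, $N_S(w)\subseteq\{x,y\}$ and $\hi(w')\leq0$, so $w'$ is early. Condition \eqref{eq:lo} forces $d=1$ and $\lo(w')\leq-2+\theta_w$, so $N_S(w')=\{z\}$ and $w$ is early. Condition \eqref{eq:arc} forces $(v,v')=(w,w')$, with $w'$ adjacent to $x$ or $y$ and $\hi(w)\leq\theta_{w'}$, so $w$ or $w'$ is early. A vertex with $N_S(w')=\{z\}$ is not early, so no arc is doubly charged. We conclude:
\begin{itemize}
\item[(a)] every score is nonnegative, and it is $2$ unless both ends lie in $L$ and one is early;
\item[(b)] if $z\in N_S(w)$ and $\emptyset\neq N_S(w')\subseteq\{a,b\}$, then an edge $ww'$ has score at least $1$, because $(w,w')$ is an uncharged facet.
\end{itemize}

{\sf Case 2: the face $F_2$.} Here $-2<\lo\leq-\theta$. So \eqref{eq:lo} forces $d=1$ and $\lo(w')\leq-1-\theta$, which gives $N_S(w')\subseteq\{a,b\}$. Then $\lo(w)>-1+\eps_{w'}$, which gives $z\in N_S(w)$. Hence an edge of negative score has score $-1$ and is as in (b). Moreover, $d\leq2$ in \eqref{eq:hi}, and the two distances in \eqref{eq:arc} add up to at most $1$. So an edge with an end $v\notin L$ has score $2$ unless $v$ has at least two neighbors in $L$.

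{\sf Case 3: the face $F_3$.} If $F_3$ is nonempty, then $\theta_w<\theta$ for all $w\in L$, so $-2<\lo<0<\hi<2$. Thus $d=1$ in \eqref{eq:hi} and \eqref{eq:lo}, and both distances in \eqref{eq:arc} vanish. Every edge with an end outside $L$ therefore has score $2$. A doubly charged arc $(w,w')$ has $\hi(w)>1$ and $\lo(w')<-1$. By the table, $N_S(w)\subseteq\{a,x\}$, $N_S(w')\subseteq\{b,y\}$, and neither vertex is early. Hence an edge of negative score has score $-1$, has no end adjacent to $z$, and has score $2$ in $F_1$ by (a).

Now add \eqref{eq:score} over the nonempty faces. An edge inside $L$ is negative in at most one of $F_2$ and $F_3$, and its score in $F_1$ compensates. Its total is positive if neither end is early. All other edges have nonnegative scores. For $v\notin S\cup L$, consider the edges from $v$ to vertices closer to $S$. They contribute at least $2$ in each face, except possibly in $F_2$ when there are at least two of them. In that case they contribute at least $4$ in $F_1$. This covers the term $-2$ for $v$ in every face.
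\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mono}]
The polynomial $T_{xy}$ is divisible by $u^2$, and its coefficient of $u^2$ counts nonempty faces. Its coefficient of $u^3$ is
\begin{equation}\label{eq:cubic}
2\sum_z\bigl(\gamma_1(F_1)+\gamma_1(F_2)+\gamma_1(F_3)\bigr)+\#\{\pi:|\pi|=6,\ F_\pi\neq\emptyset\},
\end{equation}
where $\pi$ runs over the balanced paths $a,x,\dots,y,b$. This is nonnegative by Proposition \ref{prop:four}, so \eqref{eq:kelmans} gives the first inequality.

If $N[b]\neq V$, some neighbor $a$ of $b$ has $A\neq\emptyset$, and passing to $G^{ab}$ enlarges $N(b)$. After finitely many steps $b$ is adjacent to all other vertices, and Lemma \ref{lem:cone} gives nonnegativity.
\end{proof}

\begin{remark}
The three faces must be taken together. Let $G$ be the cycle $a,x,z,y,b$ with an additional path $x,w,w',y$. Then $F_1$ and $F_2$ are hexagons, but $F_3$ is a triangle. Here $\gamma_3(G)-\gamma_3(G^{ab})=2(2+2-1)=6$.
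\end{remark}

We now turn to the case of equality.

\begin{lemma}\label{lem:strict}
Each of the following implies $\gamma_3(G)>0$.
\begin{itemize}
\item[(i)] The neighborhood of some vertex contains a matching with three edges.
\item[(ii)] There is an induced $7$-cycle.
\item[(iii)] There are an induced $5$-cycle $O$, an edge $ab$ of $O$ and an edge $ww'$ of $G-O$ such that $w$ and $w'$ both have neighbors on $O$, and neither is a common neighbor of $a$ and $b$.
\end{itemize}
\end{lemma}

\begin{proof}
The transformations at the end of the last proof keep all edges inside $N(b)$, so (i) follows from Lemma \ref{lem:cone}. In the other cases we make \eqref{eq:cubic} positive. For (ii), let $ab$ be an edge of the cycle and sign the remaining path alternately. Its face contains a point with values near $0$ and $1$ on the cycle and $1/2$ elsewhere. For (iii), write $O$ as $a,x,z,y,b$. Choose $\eps_x$ largest in $A$, $\eps_y$ largest in $B$, and $\theta_z$ largest. Then only vertices of $C$ are early, and Proposition \ref{prop:four} is strict.
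\end{proof}

\begin{theorem}\label{thm:equality}
Let $1\leq k\leq3$. Then $\gamma_k(G)=0$ if and only if $\rho(G)<k$.
\end{theorem}

\begin{proof}
One direction is Lemma \ref{lem:degree}. If $\gamma_1(G)=0$, then $G$ is a tree. If $\gamma_2(G)=0$, then by \cite[Corollary 3.12]{DJKV} at most one block of $G$ is not an edge, and that block is $K_4$, $K_{2,m}$ or $G_{m,2}$. Such graphs have $\rho\leq1$.

Suppose that $\gamma_3(G)=0$ and $\rho(G)\geq3$. Among such graphs on $V$, choose one maximizing $\sum_v\deg(v)^2$. If $A$ and $B$ are nonempty, then passing to $G^{ab}$ increases this sum, and $\gamma_3(G^{ab})=0$ by Theorem \ref{thm:mono}. Hence
\begin{equation}\label{eq:dom}
\text{if $\rho(G^{ab})\geq3$, then one of $a,b$ dominates the other in $G$.}
\end{equation}

Take a factor-critical contraction of $G$ on seven vertices. Since $G^{ab}/ab=G/ab$, statement \eqref{eq:dom} applies to every edge inside a class. As the class is connected, a vertex of largest degree in it dominates the whole class. These seven vertices induce a factor-critical subgraph $R$ of $G$.

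Let $ab$ lie in a nice triangle of $R$. By Lemma \ref{lem:fc}(i) and (ii), $V(R)$ still induces a factor-critical graph in $G^{ab}$. So, by \eqref{eq:dom}, every nice triangle of $R$ has a vertex dominating the other two.

Every edge of a factor-critical graph lies on a nice odd cycle, as one sees from two matchings that miss its two ends. A shortest nice odd cycle is induced, since a chord would give a shorter one. Let $O$ be such a cycle of $R$. By Lemma \ref{lem:strict}(ii), $|O|\neq7$.

{\sf Case 1: $|O|=5$.} The other two vertices $w,w'$ of $R$ are adjacent. Both have neighbors on $O$, because $R/O$ is factor-critical. They have no common neighbor on $O$, as this would give a nice triangle. So $O$ has an edge $ab$ with $a\in N(w)$ and $b\notin N(w)$, and Lemma \ref{lem:strict}(iii) gives a contradiction.

{\sf Case 2: $|O|=3$.} Write $O=\{v,w,w'\}$ with $v$ dominating. Then $R_1=R-\{w,w'\}\cong R/O$ is factor-critical. If $R_1$ is an induced $5$-cycle, apply Lemma \ref{lem:strict}(iii) to its edge opposite $v$. Otherwise $R_1$ has a nice triangle, which is also nice in $R$. Deleting its two dominated vertices from $R_1$ leaves a factor-critical graph on three vertices. This is a triangle, again nice in $R$. By transitivity, its dominating vertex dominates all of $R$. The other six vertices have a perfect matching, so Lemma \ref{lem:strict}(i) gives a contradiction.
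\end{proof}

\section{On a conjecture of D'Al\`i, Juhnke-Kubitzke, K\"ohne and Venturello}\label{sec:conj}

If $\delta(G)\geq k$, the condition $K_{k,n-k}\subseteq G\subseteq G_{n,k}$ says that $G$ has a vertex cover of size $k$. Every contraction then has a cover of size at most $k$. A factor-critical graph on $2k+1$ vertices has no such cover, since $k$ disjoint edges remain after deleting a vertex of the cover. So $\rho(G)<k$, and Lemma \ref{lem:degree} gives $\gamma_k(G)=0$. The content of the Vanishing Conjecture is the converse.

\begin{theorem}\label{thm:three}
Let $G$ be $3$-connected, with $n\geq7$ and $\gamma_3(G)=0$. Then $K_{3,n-3}\subseteq G\subseteq G_{n,3}$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:equality} and Lemma \ref{lem:fc}(iii), every cycle has length at most six. A $2$-connected graph has a cycle of length at least $\min(n,2\delta(G))$ \cite{Dir}, so there is a $6$-cycle $O=v_1\cdots v_6$.

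A component of $G-O$ has at least three neighbors on $O$, and no two of them are consecutive. They are therefore $v_1,v_3,v_5$ or $v_2,v_4,v_6$. A component with more than one vertex would be joined to $O$ by two disjoint edges, giving a longer cycle. So all components are single vertices, and we may assume that $w\notin O$ is adjacent to $v_1,v_3,v_5$.

Suppose that two of $v_2,v_4,v_6$, say $v_2$ and $v_4$, are adjacent or have a common neighbor outside $O$. Then $w\,v_1v_6v_5v_4\cdots v_2v_3$ is a cycle of length at least seven, which is impossible. Hence $\{v_1,v_3,v_5\}$ is a vertex cover.
\end{proof}

\section{Symmetric edge polytopes of large graphs}\label{sec:large}

To prove Theorem \ref{thm:B} we consider sequences of graphs. We omit the index and pass to subsequences freely. The letter $c$ denotes positive constants. We treat separately the graphs whose edges are spread out and those in which many vertices share a neighborhood, and then combine the two estimates.

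\subsection{Graphs whose edges are spread out}
A graph $H$ has a cut with at least $e(H)/2$ edges. Direct them all the same way. The sum of an ordered $j$-tuple of these arcs determines its tails and its heads up to order, so
\begin{equation}\label{eq:ball}
(e(H)/2)^j/j!^2\leq|j\Pc_H|\leq(2e(H)+1)^j.
\end{equation}
For a connected graph with $m$ edges, \eqref{eq:growth} therefore gives
\begin{equation}\label{eq:expand}
\gamma_j(G)=\sum_{l=0}^j\frac{(-2n)^{j-l}}{(j-l)!}\,|l\Pc_G|+O(m^{j-1}).
\end{equation}
When $m=O(n)$, all terms of the sum have the same order. The next lemma carries out the cancellation.

\begin{lemma}\label{lem:dmv}
Let $j\geq 1$, and let $G$ be connected with $n\to\infty$ and $m=O(n)$. Let $L\subsetneq V$ consist of $n-o(n)$ vertices of degree at most $n^{1/4}$. Orient the edges meeting $L$ so that the set of tails is exactly $L$, and let $I_v$ be the set of out-neighbors of $v$. Then
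\[
\gamma_j(G)\geq|j\Pc_{G-L}|+\sum_{U\subseteq L,\ |U|=j}\DMV(\Delta_{I_v}:v\in U)-o(n^j).
\]
\end{lemma}

Such an orientation exists: start by directing a spanning forest towards $V\setminus L$.

\begin{proof}
For $U\subseteq L$ and $\sigma\in\{\pm1\}^U$, put $K(i,U,\sigma)=i\Pc_{G-L}+\sum_{v\in U}\sigma_v(\Delta_{I_v}-e_v)$. We claim that
\begin{equation}\label{eq:count}
|l\Pc_G|=\sum_{i+|U|=l}\ \sum_\sigma|K(i,U,\sigma)|+o(n^l).
\end{equation}
The left side counts sums $\xi$ of at most $l$ arcs. The right side counts triples $(U,\sigma,\xi)$, each of which also arises from at most $l$ arcs. Call an $l$-tuple of arcs \emph{separated} if the ends in $L$ of different arcs are distinct and nonadjacent. Only $O(n^{l-1/2})$ tuples are shorter or not separated, so we discard on both sides the objects that do not arise from a separated $l$-tuple.

For a separated tuple, the support of $\xi$ in $L$ is the set of ends in $L$, and the edges induced on it are exactly the edges of the tuple that lie inside $L$. So $\xi$ determines the set $U$ of tails in the fixed orientation, together with the signs $\sigma$. This proves \eqref{eq:count}.

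A signed subset of $L$ can be extended by $j-l$ signed vertices in $(1+o(1))(2n)^{j-l}/(j-l)!$ ways. Substituting \eqref{eq:count} into \eqref{eq:expand} thus gives
\[
\gamma_j(G)=\sum_{i+|U|=j}\ \sum_\sigma\ \sum_{U'\subseteq U}(-1)^{|U\setminus U'|}\,|K(i,U',\sigma|_{U'})|+o(n^j).
\]
The innermost sum equals $\DMV(i\Pc_{G-L},\sigma_v\Delta_{I_v}:v\in U)+\DMV(\sigma_v\Delta_{I_v}:v\in U)$, so it is nonnegative. Keep only the term with $i=j$ and the terms with $i=0$ and $\sigma\equiv1$.
\end{proof}

\begin{proposition}\label{prop:spread}
Let $j\geq1$, let $G$ be connected with $m\to\infty$ edges, and let $D\subseteq V$ have bounded size. Assume that:
\begin{itemize}
\item[(a)] the vertices outside $N[D]$ have degree at least two, and the paths formed by those of degree two have bounded length;
\item[(b)] $e(G-D-X)\geq cm$ for every set $X$ of at most $2j$ vertices.
\end{itemize}
Then $\gamma_j(G)\geq cm^j$ along a subsequence.
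\end{proposition}

\begin{proof}
If $m/n\to\infty$, use \eqref{eq:ball} and \eqref{eq:expand}. So assume $m=O(n)$. Let $L$ consist of the vertices outside $D$ of degree at most $n^{1/4}$, omitting one vertex if this is all of $V$. We apply Lemma \ref{lem:dmv}.

{\sf Case 1: $e(G[L])\geq cn$.} Let $L^\circ$ be the set of vertices of $L$ with no neighbor outside $L$. Let $I'_v$ consist of $I_v\cap L$ and, if $v\notin L^\circ$, one neighbor outside $L$. Then
\[
\sum_{v\in L}(|I'_v|-1)=e(G[L])-|L^\circ|=\sum_{v\in L^\circ}\Bigl(\frac{\deg_{G[L]}v}2-1\Bigr)+\sum_{v\in L\setminus L^\circ}\frac{\deg_{G[L]}v}2.
\]
Each vertex contributes at least $\frac16\deg_{G[L]}v$ on the right, except for the vertices of degree two in $L^\circ$, which contribute zero. By (a), a fixed proportion of the edges of $G[L]$ meet a non-exceptional vertex. So the sum is at least $cn$.

Give a tuple $(v_1,\dots,v_j)$ the weight $\prod_i(|I'_{v_i}|-1)$. The total weight is at least $cn^j$. The tuples in which two of the sets $I'_{v_i}\cap L$ meet have total weight $O(n^{j-1/4})$. For the other tuples of positive weight, the simplices $\Delta_{I'_{v_i}}$ have independent directions. By monotonicity, the weight is then a lower bound for $\DMV(\Delta_{I_{v_1}},\dots,\Delta_{I_{v_j}})$, and the claim follows.

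{\sf Case 2: $e(G[L])=o(n)$.} Now all but $o(n)$ vertices $v$ lie in $L$ and have $I_v=N(v)$. Suppose first that for every $X$ with $|X|\leq2j$, at least $cn$ of them have $N(v)\not\subseteq D\cup X$. Such vertices have degree at least two, by (a). We can then choose $v_1,\dots,v_j$ in turn, each in at least $cn$ ways, with pairs in $N(v_1),\dots,N(v_j)$ such that each pair has a vertex outside the earlier pairs. These pairs span independent segments. So at least $cn^j$ of the discrete mixed volumes are at least $1$.

Otherwise, along a subsequence, there are sets $X$ with $|X|\leq 2j$ such that all but $o(n)$ vertices $v\notin D\cup X$ have $N(v)\subseteq D\cup X$. Apply Lemma \ref{lem:dmv} with these vertices as $L$. Then $e(G-L)\geq cm$ by (b), and \eqref{eq:ball} finishes the proof.
\end{proof}

\subsection{Graphs with many equal neighborhoods}
Let $\Ic$ be a fixed family of nonempty subsets of a fixed finite set $D$, and put $r=\dim\sum_{I\in\Ic}\Delta_I$. Let $G_0$ be a connected graph containing $D$, in which every $I\in\Ic$ has a common neighbor. Let $\overline G$ be obtained from $G_0$ by identifying the vertices within each $I\in\Ic$. It has $r$ fewer vertices than $G_0$.

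\begin{proposition}\label{prop:twins}
Let $G$ arise from $G_0$ by adding $n_I$ vertices with neighborhood $I$, for each $I\in\Ic$. Suppose that $e(G_0)=O(M)$, where $M\geq1$ and $M=o(n_I)$ for all $I\in\Ic$. Put $j=\max(k-r,0)$. Then there are positive numbers $\Pi$ such that
\[
\gamma_k(G)=\Pi\cdot\bigl(\gamma_j(\overline G)+o(M^j)\bigr).
\]
\end{proposition}

\begin{proof}
For a lattice point $\xi$, let $p_I$ and $q_I$ be the sums of the positive and of the negative parts of its coordinates at the new vertices with neighborhood $I$. A flow through a new vertex can be rerouted through a common neighbor in $G_0$ at no extra cost. So some optimal flow uses exactly $|\xi_v|$ arcs at each new vertex $v$, and \eqref{eq:growth} becomes
\[
\gamma(G)=s^{|V(G_0)|-1}\,\Eb\,Y(p,q),\qquad Y(p,q)=(1-t)\sum_{i\geq0}|i\Pc_{G_0}+K(p,q)|\,t^i.
\]
Here $K(p,q)=\sum_I(p_I\Delta_I+q_I(-\Delta_I))$, and $\Eb$ is the formal expectation under which the new coordinates are independent and take the value $i\in\Z$ with probability $st^{|i|}$.

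Expand $Y(p,q)=\sum_{\mu,\nu}Y_{\mu\nu}(t)\binom p\mu\binom q\nu$ in multi-index notation. Call $\kappa\in\Z_{\geq0}^\Ic$ \emph{independent} if
\[
\sum_{I\in\mathcal J}\kappa_I\leq\dim\sum_{I\in\mathcal J}\Delta_I\qquad\text{for all }\mathcal J\subseteq\Ic.
\]
By Rado's theorem on independent transversals, this means that one can choose $\kappa_I$ edges of each $\Delta_I$ with all directions linearly independent. Every independent vector lies below one with $|\kappa|=r$. We use three facts.
\begin{itemize}
\item[(1)] $Y_{\mu\nu}=0$ unless $\mu+\nu$ is independent, since the degree of $|i\Pc_{G_0}+K(p,q)|$ in the variables of $\mathcal J$ is at most $\dim\sum_{I\in \mathcal J}\Delta_I$. If $\mu+\nu$ is independent, then $Y_{\mu\nu}(0)$ is a positive discrete mixed volume that does not depend on $G_0$.
\item[(2)] $[t^i]Y_{\mu\nu}=O(M^i)$ by \eqref{eq:ball}, since $Y_{\mu\nu}$ is a finite difference of $Y$ at bounded arguments.
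\item[(3)] If $|\mu+\nu|=r$, then $Y_{\mu\nu}=Y_{\mu\nu}(0)Z(\overline G)$. Indeed, projection along the directions of the $\Delta_I$ maps $\Pc_{G_0}$ onto $\Pc_{\overline G}$. Counting in fibers shows that the part of degree $r$ of $|i\Pc_{G_0}+K(p,q)|$ is $|i\Pc_{\overline G}|$ times that of $|K(p,q)|$.
\end{itemize}

Next, $\Eb[(1+X)^{p_I}(1+X')^{q_I}]=\bigl(1+\frac us(X+X')+\cdots\bigr)^{n_I}$, where the terms of degree $d$ in $X,X'$ are divisible by $t^d$. Write $\kappa=\mu+\nu$ and $\mathbf n^\kappa=\prod_In_I^{\kappa_I}$. It follows that $\Eb[\binom p\mu\binom q\nu]$ is divisible by $u^{|\kappa|}$ and equals
\[
(u/s)^{|\kappa|}\,\frac{\mathbf n^\kappa}{\mu!\,\nu!}+(\text{terms in monomials that properly divide }\mathbf n^\kappa).
\]
By (2), the pair $(\mu,\nu)$ contributes $O(\mathbf n^\kappa M^{k-|\kappa|})$ to $\gamma_k(G)$, and nothing if $|\kappa|>k$. Put
\[
\Pi=\sum_{|\mu+\nu|=\min(k,r)}Y_{\mu\nu}(0)\frac{\mathbf n^{\mu+\nu}}{\mu!\,\nu!}.
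\]
By (1) and $M=o(n_I)$, the pairs with $|\kappa|<\min(k,r)$ contribute $o(\Pi M^j)$, and so do the lower monomials of the remaining pairs. If $r\geq k$, what is left is $\Pi$. If $r<k$, then by (3) what is left is
\[
\Pi\cdot[u^k]\,u^rs^{|V(G_0)|-1-r}Z(\overline G)=\Pi\,\gamma_{k-r}(\overline G).\qedhere
\]
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Consider a sequence of $k$-reduced graphs with $n\to\infty$ and $\gamma_k(G)\leq0$. By Lemma \ref{lem:degree} and the start of Section \ref{sec:conj}, it suffices to prove the following along a subsequence: $G$ has a vertex cover of bounded size; $\rho(G)<k$ if $\delta(G)\geq k-2$; and $G$ has a vertex cover of size $k$ if $\delta(G)\geq k$.

For a vertex set $D$ of fixed size, put $M=e(G-D)+1$. We may assume that for each $I\subseteq D$, the number of vertices outside $D$ with neighborhood $I$, divided by $M$, is bounded or tends to infinity. Let $\Ic$ consist of the sets of the second kind, and let $r=\dim\sum_{I\in\Ic}\Delta_I$.

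Start with $D=\emptyset$. Suppose that $r<k$ and that, along a subsequence, there are sets $X\subseteq V\setminus D$ with $|X|\leq2k$ and $e(G-D-X)+1=o(M)$. Then replace $D$ by $D\cup X$. The old members of $\Ic$ remain in $\Ic$. In terms of the old $D$ and $M$, all but $o(M)$ edges of $G-D$ join $X$ to isolated vertices of $G-D-X$. So $\Ic$ gains a member that meets $X$. It has at least two elements, so $r$ increases. The process therefore stops after at most $k$ steps.

Let $G_0$ be obtained by deleting, for each $I\in\Ic$, all but one of the vertices outside $D$ with neighborhood $I$. It is connected and has $O(M)$ edges, so Proposition \ref{prop:twins} applies. Since $\gamma_k(G)\leq0$ and $\gamma_0(\overline G)=1$, we have $j=k-r\geq1$.

Suppose that $M\to\infty$ along a subsequence. The graph $\overline G$ has $\Theta(M)$ edges. With the image of $D$, it satisfies condition (a) of Proposition \ref{prop:spread} because $G$ is $k$-reduced, and condition (b) because the process stopped. Then $\gamma_j(\overline G)\geq cM^j$, and so $\gamma_k(G)>0$, a contradiction. Hence $M$ is bounded, and $G$ has a vertex cover of bounded size. This proves (i).

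As $M$ is bounded and $\gamma_j(\overline G)$ is an integer, Proposition \ref{prop:twins} gives $\gamma_j(\overline G)\leq0$ eventually. As $n\to\infty$, the family $\Ic$ is nonempty, so $r\geq\delta(G)-1$.

If $\delta(G)\geq k-2$, then $j\leq3$, and Theorems \ref{thm:mono} and \ref{thm:equality} give $\rho(\overline G)<j$. Making the same $r$ identifications in $G$ produces $\overline G$ with some leaves attached, and leaves do not affect $\rho$. By Lemma \ref{lem:fc}(iv), $\rho(G)<j+r=k$. This proves (ii).

If $\delta(G)\geq k$, then $r=k-1$, so $\Ic$ consists of a single set $I$ of size $k$. Also $j=1$, so $\overline G$ is a tree. A leaf at distance at least two from the image of $I$ would have degree one in $G$. So $\overline G$ is a star centered at the image of $I$, and $I$ is a vertex cover of $G$. This proves (iii).
\end{proof}

\begin{remark}
Part (ii) fails without a degree condition. Ferroni's graph \cite{Fer}, formed by five paths of length eight with common ends, has $\gamma_{16}<0=\gamma_{17}$. Attaching $K_{2,m}$ at a vertex multiplies $\gamma$ by $1+2(m-1)u$. This gives infinitely many $17$-reduced graphs with $\gamma_{17}<0$. By Theorem \ref{thm:A} and \cite{Fer}, the least $k$ for which $\gamma_k$ can be negative satisfies $4\leq k\leq16$. We leave its value open.
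\end{remark}

\begin{thebibliography}{99}
\bibitem{Bih} F.~Bihan, \emph{Irrational mixed decomposition and sharp fewnomial bounds for tropical polynomial systems}, Discrete Comput. Geom. 55 (2016).
\bibitem{CRV} G.~Codenotti, R.~Riccardi and L.~Venturello, \emph{The number of edges of a symmetric edge polytope}, arXiv:2512.16572.
\bibitem{Csi} P.~Csikv\'ari, \emph{Applications of the Kelmans transformation: extremality of the threshold graphs}, Electron. J. Combin. 18 (2011).
\bibitem{DJKV} A.~D'Al\`i, M.~Juhnke-Kubitzke, D.~K\"ohne and L.~Venturello, \emph{On the gamma-vector of symmetric edge polytopes}, SIAM J. Discrete Math. 37 (2023); arXiv:2201.09835.
\bibitem{DHO} R.~Davis, A.~Higashitani and H.~Ohsugi, \emph{On the Ehrhart theory of generalized symmetric edge polytopes}, arXiv:2401.03383.
\bibitem{Dir} G.~A.~Dirac, \emph{Some theorems on abstract graphs}, Proc. London Math. Soc. (3) 2 (1952).
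\bibitem{Fer} L.~Ferroni, \emph{Symmetric edge polytopes are not gamma-positive}, arXiv:2607.02424.
\bibitem{Fra} A.~Frank, \emph{Conservative weightings and ear-decompositions of graphs}, Combinatorica 13 (1993).
\bibitem{JS} K.~Jochemko and R.~Sanyal, \emph{Combinatorial mixed valuations}, Adv. Math. 319 (2017); arXiv:1605.07431.
\bibitem{KT} T.~K\'alm\'an and L.~T\'othm\'er\'esz, \emph{Ehrhart theory of symmetric edge polytopes via ribbon structures}, arXiv:2201.10501.
\bibitem{Kel} A.~K.~Kelmans, \emph{On graphs with randomly deleted edges}, Acta Math. Acad. Sci. Hungar. 37 (1981).
\bibitem{LP} L.~Lov\'asz and M.~D.~Plummer, \emph{Matching Theory}, North-Holland, 1986.
\bibitem{OT} H.~Ohsugi and A.~Tsuchiya, \emph{The $h^*$-polynomials of locally anti-blocking lattice polytopes and their $\gamma$-positivity}, Discrete Comput. Geom. 66 (2021).
\bibitem{OT2} H.~Ohsugi and A.~Tsuchiya, \emph{Symmetric edge polytopes and matching generating polynomials}, Comb. Theory 1 (2021); arXiv:2008.08621.
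\bibitem{Zie} G.~M.~Ziegler, \emph{Lectures on Polytopes}, Springer, 1995.
\end{thebibliography}

\end{document}
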